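\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\I{\mathsf{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\oB}{\oint_{\mathfrak B}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\np}{\mathsf{np}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ev}{ev}
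\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Figure eight knot and topological recursion: a short proof]{Figure eight knot and non-perturbative topological recursion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hock and Shadrin proved that the Borot--Eynard wave function of the figure eight knot gives the asymptotic expansion of its colored Jones polynomial to all orders. We give a short proof of their theorem. It uses neither KP integrability nor topological recursion on a quotient curve. The expansion comes from an integral over one explicit rectangle, and the comparison comes from the quadratic loop equation and Liouville's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The colored Jones polynomials $J_N(q)$ of a knot are built from representations of a quantum group. Its $A$-polynomial describes the representations of the knot group in $\mathrm{SL}_2(\C)$. Two conjectures tie these invariants together. The volume conjecture \cite{Kas97,MM01}, as generalized in \cite{Guk05}, predicts that the growth of $J_N(e^{x/N})$ is governed by the curve $A=0$. The AJ conjecture \cite{Gar04} predicts that the linear recurrence satisfied by $J_N$ \cite{GL05} is a quantization of this curve.

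Topological recursion (TR) \cite{EO07} goes in the opposite direction: it starts from a curve and produces a formal wave function. Dijkgraaf, Fuji and Manabe \cite{DFM11} applied it to the $A$-polynomial and matched the first terms of the expansion of $J_N$ after correcting some constants. Borot and Eynard \cite{BE15} traced the corrections to the theta functions of non-perturbative TR and conjectured an all-orders formula, which was tested further in \cite{Pot23}. For the figure eight knot it was proved by Hock and Shadrin \cite{HS26}. The purpose of this article is to give a simpler proof.

\subsection{Main statement}
Let $J_N$ be the colored Jones polynomial of the figure eight knot, and let $I\subset(0,\log\frac{3+\sqrt5}2)$ be a compact interval. We compare three formal series of the shape $e^{S_0(x)/\hbar+S_1(x)}(1+O(\hbar))$, with the same $S_0$ and $S_1$:
\begin{itemize}
\item $\Psi$, the large $N$ expansion of $J_N(e^{x/N})$;
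\item $\Psi^\rec$, a WKB solution of the recurrence for $J_N$;
\item $\widetilde\Psi^\np$, the Borot--Eynard wave function on the elliptic curve $\Sigma$ defined by the $A$-polynomial, with its two leading terms replaced by $S_0$ and $S_1$.
\end{itemize}
The definitions, which are those of \cite{HS26}, are recalled in Sections~\ref{sec:knot} and~\ref{sec:curve}.

\begin{theorem}[{\cite[Theorem~1.1]{HS26}}]\label{thm:main}
There is a connected open neighborhood $U\subset\C$ of $2\pi\I+I$ on which the expansion $\Psi$ exists to all orders, locally uniformly, and
\begin{equation}
d\log\Psi=d\log\Psi^\rec,\qquad d\log\Psi^\rec=d\log\widetilde\Psi^\np ,
\end{equation}
where $d$ acts on $x$. The coefficients of the positive powers of $\hbar$ in these series extend to meromorphic differentials on $\Sigma$, with poles only at the zeros of $dx$.
\end{theorem}

\subsection{Main idea of the proof}
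Write $\Psi=e^{S_0/\hbar+S_1}\phi$. The coefficients of $\phi$ are elliptic functions with poles at the four zeros of $dx$. At each zero, $\phi$ and its $\hbar$-shift generate a module $\cM$ of rank two over the regular functions of $x$ and $\hbar$. The quadratic loop equation forces every wave function of TR to lie in $\cM$, whatever is inserted elsewhere on the curve. This is a linear condition, so it survives the summation that defines non-perturbative TR.

The Borot--Eynard kernel turns out to be a special value of a two-point kernel $H(v,v')$ built from the odd theta function. As a function of $v$, this kernel is elliptic, lies in the four modules, and has at most one further simple pole. An elliptic function whose only possible pole is one simple pole is constant. Order by order, this gives
\begin{equation}\label{eq:intro}
H(v,v')=c(\hbar)\,\phi(v)\,\phi(-v').
\end{equation}
The special value is then $c(\hbar)\phi^2$, which explains the square root in the proposal of \cite{BE15}.

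\subsection{Relation to earlier work}
The proof in \cite{HS26} descends to a rational quotient of $\Sigma$ and identifies the projected non-perturbative differentials with ordinary TR there. It then constructs local differential equations from determinantal identities for kernels twisted by half-integer divisors. Both steps rest on KP integrability theorems such as that of \cite{ABDKS-NP}. The analytic part uses the Poisson summation of \cite{Oht16} and the study of sublevel sets in \cite{Mur24}. None of this is needed below. From the literature we use only the Habiro--L\^e formula, the recurrence, two functional equations of the quantum dilogarithm, and the basic properties of TR listed in Section~\ref{sec:TR}. We do not recover TR on the quotient curve, which is a result of independent interest in \cite{HS26}.

Several ideas are borrowed. From \cite{HS26} we keep the passage from a locally uniform expansion to the formal recurrence, the use of the recurrence to remove the poles at infinity, and the plan of comparing polar parts at the ramification points. The odd characteristic also appears there, in a vanishing argument. Writing $J_N$ as a sum of residues follows \cite{AH06,Mur13}. Deriving a second order equation from the loop equations is standard in the theory of quantum curves \cite{BoE17,Iwa20,EGF19,MO22}. The module $\cM$ is a local analogue of the Airy point of the Sato Grassmannian \cite{KS91}, and the last step imitates the uniqueness proof for Baker--Akhiezer functions \cite{Kri77}. Formula~\eqref{eq:intro} is a deformation of the classical factorization of two-point kernels on the theta divisor \cite{Fay73}.

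\subsection{Outline of the article}
Section~\ref{sec:knot} states the results on $J_N$, including the first equality of Theorem~\ref{thm:main}, and Section~\ref{sec:analytic} proves them. Section~\ref{sec:curve} defines $\widetilde\Psi^\np$ and expresses it through $H$. Section~\ref{sec:comparison} proves~\eqref{eq:intro} and the second equality.

\section{Colored Jones polynomial}\label{sec:knot}

\subsection{The asymptotic expansion}
The Habiro--L\^e formula \cite{Hab00,Le03} reads
\begin{equation}\label{eq:habiro}
J_N(q)=\sum_{k=0}^{N-1}b_k,\qquad b_k=\prod_{j=1}^k(q^N+q^{-N}-q^j-q^{-j}).
\end{equation}
Put $x=2\pi\I+s$ and $w=e^x$. For $s\in I$ let $\varphi=-\I\arccos(\cosh s-\frac12)$ and $z=e^\varphi$, so that
\begin{equation}\label{eq:curve}
z+z^{-1}+1=w+w^{-1}.
\end{equation}
With principal branches, set
\begin{equation}\label{eq:S01}
S_0=s(2\pi\I+\varphi)-\Li_2\Big(\frac zw\Big)+\Li_2\Big(\frac1{zw}\Big),
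\qquad
e^{S_1}=\frac{\I\sqrt{2\pi}}{2\sinh(s/2)\sqrt{z^{-1}-z}},
\end{equation}
and continue all these functions analytically to nearby $s$. These are the leading terms found by Murakami \cite{Mur13,Mur24}. The inversion formula for $\Li_2$ turns $S_0$ into the expression $\Li_2(w/z)-\Li_2(wz)-s\varphi$ used in \cite{HS26}. Differentiation gives $e^{S_0'}=Y\coloneqq(wz-1)/(w-z)$. Since $(wz-1)(w-z)=wz$ by~\eqref{eq:curve}, we have
\begin{equation}\label{eq:Y}
Y+Y^{-1}=w^2+w^{-2}-w-w^{-1}-2,\qquad Y-Y^{-1}=(w-w^{-1})(z-z^{-1}).
\end{equation}

\begin{proposition}\label{prop:expansion}
There are a connected neighborhood $U$ of $2\pi\I+I$, on which $\Re(S_0/x)>0$, and functions $\phi_k\in\C[z^{\pm1},(z-z^{-1})^{-1}]$ with $\phi_0=1$, such that for every $n$ and for $\hbar=x/N$,
\begin{equation}\label{eq:expansion}
J_N(e^{\hbar})=\hbar^{-1/2}e^{S_0/\hbar+S_1}\Big(\sum_{k=0}^n\hbar^k\phi_k+O(\hbar^{n+1})\Big)
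\end{equation}
as $N\to\infty$, uniformly on compact subsets of $U$.
\end{proposition}

With $\hbar$ now a formal variable, we define $\phi=\sum_k\hbar^k\phi_k$ and $\Psi=e^{S_0/\hbar+S_1}\phi$.

\subsection{The recurrence}
Let $P=2\cosh 2x-2\cosh x-2\cosh\hbar$ and
\begin{equation}
\widehat P\psi=\sinh(x-\tfrac\hbar2)\,\psi(x+\hbar)+\sinh(x+\tfrac\hbar2)\,\psi(x-\hbar)-P\sinh x\;\psi(x).
\end{equation}
In symmetric form, the recurrence of Garoufalidis and L\^e \cite{GL05} says that the sequence $\psi(N\hbar)=\sinh(N\hbar/2)J_N(e^\hbar)$ satisfies
\begin{equation}\label{eq:recurrence}
\widehat P\psi=2\cosh\tfrac x2\,\sinh(x-\tfrac\hbar2)\sinh(x+\tfrac\hbar2)\qquad\text{at }x=N\hbar,\ N\geq2.
\end{equation}
By $\Psi^\rec$ we mean any series in $e^{S_0/\hbar+S_1}(1+\hbar\,\mathcal O(U)[[\hbar]])$ that solves
\begin{equation}\label{eq:homogeneous}
\widehat P\big(\sinh\tfrac x2\cdot\Psi^\rec\big)=0.
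\end{equation}
Replacing $x$ by $x-\hbar$ and making the equation monic gives the form used in \cite{HS26}. The quantum $A$-polynomial $\widehat A$ is a left multiple of this second order operator.

\begin{corollary}\label{cor:first}
The series $\Psi$ solves~\eqref{eq:homogeneous}, and every $\Psi^\rec$ equals $C(\hbar)\Psi$ for some $C\in1+\hbar\C[[\hbar]]$. In particular, $d\log\Psi=d\log\Psi^\rec$.
\end{corollary}

\section{Recurrence vs asymptotic expansion}\label{sec:analytic}

In Sections~\ref{sec:interpolation}--\ref{sec:saddle} we take $\hbar=x/N$ and $q=e^\hbar$.

\subsection{Interpolation of the summands}\label{sec:interpolation}
Let $\mathbb S=\{0<\Im u<2\pi\}$. For $u\pm s\in\mathbb S$ put
\begin{equation}\label{eq:V}
V(u)=su-\Li_2(e^{u-s})+\Li_2(e^{-u-s}).
\end{equation}
Then $V'(u)=s+\log(1-e^{u-s})+\log(1-e^{-u-s})$ is a logarithm of $2\cosh s-2\cosh u$. At $u_*=2\pi\I+\varphi$ we have $V=S_0$, $V'=0$ and $V''=z^{-1}-z$.

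Faddeev's quantum dilogarithm \cite{Fad95} is the exponential of
\[
L(v)=\frac14\int_{\mathbb R+\I0}\frac{e^{(v/\pi\I-1)\tau}}{\tau\sinh\tau\,\sinh\beta\tau}\,d\tau,
\qquad\beta=\frac\hbar{2\pi\I},\qquad |\Im v-\pi|<\pi+\tfrac12\Im\hbar .
\]
For $v\in\mathbb S$ and real $s>0$, residue computations give \cite[Section~2]{Mur24}
\begin{equation}\label{eq:functional}
L(v+\tfrac\hbar2)-L(v-\tfrac\hbar2)=-\log(1-e^v),\qquad
e^{L(2\pi\I-s-\hbar/2)-L(-s+\hbar/2)}=\frac{1-e^{-s}}{1-e^{-2\pi\I s/\hbar}}.
\end{equation}
Set $G(u)=su/\hbar-L(u-s)+L(2\pi\I-u-s)$ and $u_k=(k+\frac12)\hbar$. The first identity gives $G(u+\frac\hbar2)-G(u-\frac\hbar2)=V'(u)$, so $b_k=e^{G(u_k)-G(u_0)}$. The second evaluates $G(u_0)$, and we get
\begin{equation}\label{eq:summand}
b_k=\frac{1-e^{-4\pi^2N/x}}{2\sinh(s/2)}\,e^{G(u_k)}.
\end{equation}
By holomorphy, this persists on any disk of complex $s$, centered in $I$, on which $u_k\pm s\in\mathbb S$.

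If $\beta\tau/\sinh\beta\tau$ is replaced by $1$, the integral for $L$ equals $\Li_2(e^v)/\hbar$. The error of the degree $2m$ Taylor polynomial of this factor is $O(|\beta\tau|^{2m+2})$ along the whole contour, because $\arg\beta$ stays away from $\pm\pi/2$. The rest of the integrand decays exponentially. Hence, locally uniformly in $(u,s)$,
\begin{equation}\label{eq:G}
G\sim\frac{\hbar\partial_u/2}{\sinh(\hbar\partial_u/2)}\,\frac V\hbar=\frac V\hbar-\frac\hbar{24}V''+\cdots .
\end{equation}

\subsection{The contour}
Define
\[
h(u)=\Re\big(\bar xV(u)\big),\qquad h_-(u)=\Re\big(\bar x(V(u)-2\pi\I u)\big),\qquad \mathsf h=\min(h,h_-).
\]
For real $s$ these functions extend continuously to the closure of $\mathbb S$.

\begin{lemma}\label{lem:rectangle}
Let $s\in I$ and define $R>s$ by $2\cosh R=2\cosh s+1$. On the boundary of the rectangle $0\le\Re u\le R$, $0\le\Im u\le2\pi$, the function $\mathsf h$ attains its maximum only at $u_*$, and $\mathsf h(u_*)=h(u_*)>0$.
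\end{lemma}

\begin{proof}
Write $u=r+\I\vartheta$ and $V'=\ell+\I\alpha$. We have $\mathsf h=h$ to the left of the segment $[0,x]$ and $\mathsf h=h_-$ to its right. Moreover,
\[
\partial_rh=s\ell+2\pi\alpha,\qquad\partial_\vartheta h=2\pi\ell-s\alpha,
\]
and the same formulas hold for $h_-$ with $\alpha-2\pi$ in place of $\alpha$. Throughout the rectangle $|\alpha|\le3\pi/2$. On the left side, and on the part $r<s$ of the top side, $\alpha=0$.

On the horizontal sides $\ell\le0$, because $2\cosh s-2<1$ and $r\le R$. So $\mathsf h$ decreases from left to right along both of them. On the right side,
\[
e^\ell=4\,\big|\sinh\tfrac{u+s}2\big|\,\big|\sinh\tfrac{u-s}2\big|\ge4\sinh\tfrac{R+s}2\sinh\tfrac{R-s}2=1,
\]
so $\mathsf h$ increases upwards. On these three sides $\mathsf h$ is therefore at most the larger of $h(0)=0$ and $h(2\pi\I)=4\pi^2s$.

On the left side $\partial_\vartheta h=2\pi\log(2\cosh s-2\cos\vartheta)$. This is negative, then positive, then negative, and the second change of sign occurs at $u_*$. Hence $h(u_*)>h(2\pi\I)>h(0)=0$, and $u_*$ is the only maximum.
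\end{proof}

\subsection{The saddle point expansion}\label{sec:saddle}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Fix $s_0\in I$ and the corresponding $R$. For a small $\nu>0$ put $k_0=\lfloor\nu N\rfloor$, and let $C$ be the clockwise boundary of the rectangle
\[
\Re u_*\le\Re u\le R,\qquad k_0\Im\hbar\le\Im u\le(N-k_0)\Im\hbar .
\]
At $s_0$ we have $\Re(\bar xV''(u_*))>0$. So we can choose, in this order, the length of a short vertical segment $C_*\subset C$ centered at $u_*$, the number $\nu$, and a small complex disk around $s_0$, with the following properties. For some $\varepsilon>0$, all $s$ in the disk and all large $N$:
\begin{enumerate}
\item $h(u)\le h(u_*)-\varepsilon|u-u_*|^2$ on $C_*$;
\item $\mathsf h\le h(u_*)-\varepsilon$ on $C\setminus C_*$, and $h(u_*)>\varepsilon$;
\item $|2\cosh s-2\cosh j\hbar|\le1$ for $0\le j\le k_0$ and for $N-k_0\le j\le N$;
\item $u\pm s$ stays in a compact subset of $\mathbb S$ for $u$ on and inside $C$, and the vertical sides of $C$ stay away from the line $\mathbb Rx$.
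\end{enumerate}
Here (2) follows from Lemma~\ref{lem:rectangle} by continuity, and (3) from $2\cosh s_0-2<1$.

Call a quantity \emph{negligible} if it is $O(e^{-cN}|e^{S_0/\hbar}|)$ for some $c>0$, uniformly on the disk. Note that $|e^{V/\hbar}|=e^{Nh/|x|^2}$. By (3), the summands with $k<k_0$ are bounded by $1$, and those with $k\ge N-k_0$ by $|b_{N-k_0-1}|$. The point $u_{N-k_0-1}$ is at distance $|\hbar|/2$ from $(N-k_0)\hbar\in C$, where $\mathsf h=h$. So both groups of summands are negligible, by (2), \eqref{eq:summand} and~\eqref{eq:G}.

For the remaining summands the residue theorem gives
\begin{equation}
\sum_{k_0\le k<N-k_0}e^{G(u_k)}=\frac1\hbar\oint_C\frac{e^{G(u)}\,du}{1+e^{2\pi\I u/\hbar}} .
\end{equation}
The distance from $C$ to the poles is at least a constant times $|\hbar|$. Hence the denominator is at least a constant times $\max(1,|e^{2\pi\I u/\hbar}|)$ in modulus, and the integrand is $O(e^{N\mathsf h/|x|^2})$. By (2), the integral over $C\setminus C_*$ is negligible. On $C_*$ the denominator is $1+O(e^{-cN})$. Since $\Re(1/x)>0$, we conclude that
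\begin{equation}
J_N(e^\hbar)=\frac1{2\hbar\sinh(s/2)}\int_{C_*}e^{G(u)}\,du+\text{negligible},
\end{equation}
with $C_*$ oriented upwards.

By (1) and~\eqref{eq:G}, Laplace's method applies to all orders, uniformly on the disk. It gives~\eqref{eq:expansion}, with the leading terms~\eqref{eq:S01}. Each $\phi_k$ is a universal polynomial in $V''(u_*)^{-1}$ and the derivatives $V^{(j)}(u_*)$, $j\geq2$. By~\eqref{eq:curve},
\[
V'(u_*+\zeta)=\log\big(1+z(1-e^\zeta)+z^{-1}(1-e^{-\zeta})\big),
\]
so these derivatives are Laurent polynomials in $z$ alone. Finally, let $U$ be a finite union of such disks, translated by $2\pi\I$, that covers $2\pi\I+I$.
\end{proof}

\subsection{The formal recurrence}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
If $\hbar=x/N$, then also $\hbar=(x\pm\hbar)/(N\pm1)$. Since~\eqref{eq:expansion} is locally uniform, it applies to all three terms on the left of~\eqref{eq:recurrence}. The right side is bounded, hence exponentially small compared with $e^{S_0/\hbar}$. Thus $\Psi$ solves~\eqref{eq:homogeneous}.

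The function $\sinh\frac x2\cdot e^{S_1}$ is a constant multiple of $(z-z^{-1})^{-1/2}$. Substitute $\Psi^\rec=e^{S_0/\hbar+S_1}f$ in~\eqref{eq:homogeneous}, and divide by $\sinh x$ and by the prefactor of $f$. The result is
\begin{equation}\label{eq:conjugated}
\big(A_+e^{\hbar\partial_x}+A_-e^{-\hbar\partial_x}-P\big)f=0,\qquad A_\pm=Y^{\pm1}(1+O(\hbar)).
\end{equation}
The coefficients of the series $Y^{\mp1}A_\pm$ are polynomials in $\coth x$ and in the $x$-derivatives of positive order of $\log Y$ and $\log(z-z^{-1})$.

Write the operator in~\eqref{eq:conjugated} as $\sum_m\hbar^m\mathsf D_m$. Then $\mathsf D_0=0$ by~\eqref{eq:Y}. Since $\phi=1+O(\hbar)$ is a solution, $\mathsf D_1$ annihilates $1$, so $\mathsf D_1=(Y-Y^{-1})\partial_x$. For $f=\sum_k\hbar^kf_k$, equation~\eqref{eq:conjugated} becomes
\begin{equation}\label{eq:hierarchy}
(Y-Y^{-1})\,\partial_xf_k=-\sum_{i<k}\mathsf D_{k+1-i}f_i,\qquad k\geq0 .
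\end{equation}
Thus the first nonzero coefficient of any solution is constant. Subtracting multiples of $\phi$ order by order, we see that the solutions are exactly $\C[[\hbar]]\phi$.
\end{proof}

\section{Spectral curve and non-perturbative wave function}\label{sec:curve}

\subsection{The curve}
Let $\Sigma$ be the smooth compact model of~\eqref{eq:curve}. By~\eqref{eq:Y}, the pair $(w,Y)$ maps it to the geometric component of the $A$-polynomial. We regard $U$ as a branch of $\Sigma$ through $x\mapsto(w,z)$.

The function $w$ has degree two, with deck transformation $\sigma(w,z)=(w,z^{-1})$. Since
\[
(z-z^{-1})^2=w^{-2}(w^2-3w+1)(w^2+w+1),
\]
it is ramified at the four points of $\cR=\{z=\pm1\}$, and $\Sigma$ has genus one. The points of $\cR$ are the zeros of $dx=dw/w$. At each of them $w\ne\pm1$ and $z-z^{-1}$ has a simple zero. By~\eqref{eq:Y}, $Y=\pm1$ and $dY\ne0$ there, and $Y\circ\sigma=Y^{-1}$. A second involution is $\iota(w,z)=(w^{-1},z)$.

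\begin{lemma}\label{lem:poles}
Each $\phi_k$ is an $\iota$-invariant meromorphic function on $\Sigma$ with poles only in $\cR$. Equation~\eqref{eq:conjugated} for $f=\phi$ holds on all of $\Sigma$.
\end{lemma}

\begin{proof}
The function $\phi_k$ lies in $\C[z^{\pm1},(z-z^{-1})^{-1}]$, and the coefficients of~\eqref{eq:conjugated} are meromorphic on $\Sigma$. So it only remains to exclude poles at the points where $w=0$ or $w=\infty$.

At such a point $\partial_x=w\partial_w$ preserves regular functions and preserves the order of a pole. The function $\coth x$ and all logarithmic $x$-derivatives are regular there. By~\eqref{eq:Y}, $Y$ has a zero or a pole, so $Y^{\pm1}/(Y-Y^{-1})$ and $P/(Y-Y^{-1})$ are regular as well. Hence the operators $(Y-Y^{-1})^{-1}\mathsf D_m$ preserve regularity. By~\eqref{eq:hierarchy} and induction, $\partial_x\phi_k$ is regular, and therefore so is $\phi_k$.
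\end{proof}

The involution $\sigma\iota$ has no fixed points, so it is a translation. As in \cite{HS26}, choose cycles $\mathfrak A,\mathfrak B$, with periods $1,\cT$, for which it is the translation by $\cT/2$. Take $o=(\frac{3+\sqrt5}2,1)\in\cR$ as the origin. In the resulting coordinate $v$ on $\Sigma=\C/(\Z+\cT\Z)$, we have $\sigma v=-v$ and $\iota v=\cT/2-v$, and $\cR$ consists of the half-periods. The odd theta function and the Bergman kernel are
\[
\theta(v)=\sum_{n\in\Z+\frac12}e^{\pi\I\cT n^2+2\pi\I n(v+\frac12)},\qquad B(v,v')=d_vd_{v'}\log\theta(v-v').
\]
We have $\oB B(v,\cdot)=2\pi\I\,dv$. The kernel splits as $B=B^++B^-$, where $B^-$ is $\sigma$-odd in each variable and
\begin{equation}\label{eq:Bplus}
B^+(p,p')=\tfrac12\big(B(p,p')+B(\sigma p,p')\big)=\frac{dw\,dw'}{2(w-w')^2}.
\end{equation}

\subsection{Topological recursion}\label{sec:TR}
Near $a\in\cR$ let $y$ be the $\sigma$-odd germ defined by $Y=Y(a)e^y$. It has a simple zero at $a$. It differs from $\log Y$ by a constant, which TR does not see. Let $\omega^{(g)}_n$ be the differentials of TR with $\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B$. We use two standard facts \cite{EO07,BEO15}.

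First, the stable differentials, those with $2g-2+n>0$, are symmetric. In each variable they have poles of bounded order, located only in $\cR$, with zero residues, and their $\mathfrak A$-periods vanish. They are also $\sigma$-odd in each variable, because the recursion kernel contains the odd form $\int_{\sigma p}^pB$. Thus each of them is a finite sum of products of one-forms with these properties.

Second, the quadratic loop equation holds. For all $g,n\geq0$ and all points $p_1,\dots,p_n\notin\cR$, the function
\begin{equation}\label{eq:loop}
\frac1{dx(p)^2}\Big(\omega^{(g-1)}_{n+2}(p,\sigma p,p_1,\dots,p_n)+\!\!\sum_{\substack{g_1+g_2=g\\K_1\sqcup K_2=\{1,\dots,n\}}}\!\!\omega^{(g_1)}_{|K_1|+1}(p,p_{K_1})\,\omega^{(g_2)}_{|K_2|+1}(\sigma p,p_{K_2})\Big)
\end{equation}
is holomorphic at $p=a$. The sum includes the terms with $\omega_1^{(0)}$.

For a linear functional $\Lambda$ on one-forms, put
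\begin{equation}
F(\Lambda)=\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\,\Lambda^{\otimes n}\omega^{(g)}_n .
\end{equation}

\subsection{The Borot--Eynard wave function}
Let $\Theta(\zeta)=\sum_{\ell\in\Z}(-1)^\ell e^{\pi\I\cT\ell^2+2\pi\I\ell\zeta}$, the theta function with characteristic $(0,\frac12)$. It satisfies $\Theta(0)\neq0$. Set
\begin{equation}\label{eq:Z}
Z(\Lambda)=\exp F\Big(\Lambda+\frac1{2\pi\I}\oB\partial_\zeta\Big)\Theta(\zeta)\Big|_{\zeta=0}
=\sum_{\ell\in\Z}(-1)^\ell e^{\pi\I\cT\ell^2}\exp F\Big(\Lambda+\ell\oB\Big).
\end{equation}
At each order in $\hbar$ the summand is a Gaussian times a polynomial in $\ell$, so the sum converges.

Let $\Lambda_p=\int_o^p+\int_{\iota o}^{\iota p}$, with the two paths exchanged by $\iota$. The integrals are regularized as in \cite{HS26}: one uses the primitive whose Laurent series at the lower endpoint, in the $\sigma$-odd coordinate $(z-1)/(z+1)$, has no constant term. Since $\Lambda_p(dv)=0$, the argument of $\Theta$ is not shifted, and the non-perturbative $2|2$ kernel of \cite{BE15} is
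\[
\Omega_2(p,\iota p;o,\iota o)=\Pi\cdot e^{\Lambda_p(\log Y\,dx)/\hbar}\,\frac{Z(\Lambda_p)}{Z(0)} .
\]
Here $\Pi$ is a ratio of prime forms, independent of $\hbar$. The Borot--Eynard wave function is $\Psi^\np=(\Omega_2/dx(p)dx(o))^{1/2}$. Replacing the terms of order $\hbar^{-1}$ and $\hbar^0$ in its logarithm by those of $\Psi$ gives
\begin{equation}\label{eq:Psinp}
\widetilde\Psi^\np=e^{S_0/\hbar+S_1}\Big(\frac{Z(\Lambda_p)}{Z(0)}\Big)^{1/2}.
\end{equation}

\subsection{A two-point kernel}
For $v,v'\in\C$ define
\begin{equation}\label{eq:H}
H(v,v')=\frac1{\theta(v-v')}\sum_{n\in\Z+\frac12}e^{\pi\I\cT n^2+2\pi\I n(v-v'+\frac12)}\exp F\Big(\int_{v'}^v+\;n\oB\Big)=1+O(\hbar).
\end{equation}

\begin{lemma}\label{lem:H}
For $v'\notin\cR$, the coefficients of $H(v,v')$ are elliptic functions of $v$. Outside $\cR$ they have at most a simple pole at $v'$. Moreover,
\begin{equation}\label{eq:Hprops}
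H(v,v')=H(-v',-v),\qquad Z(\Lambda_p)=\Theta(0)\,H(v,v-\cT/2),
\end{equation}
where $v$ is the lift of $p$ given by the path from $o$.
\end{lemma}

\begin{proof}
The shift $v\mapsto v+1$ does not change the value of $F$, since the $\mathfrak A$-periods vanish. The shift $v\mapsto v+\cT$ replaces $n$ by $n+1$ in the argument of $F$. In both cases the sum acquires the same factor as $\theta(v-v')$, so $H$ is elliptic. The location of the poles is clear from~\eqref{eq:H}.

Let $\alpha$ be a $\sigma$-odd form without residues, and let $\mathsf P$ be its odd primitive on $\C$. Then $\int_{v'}^v\alpha=\mathsf P(v)+\mathsf P(-v')$, which proves the symmetry. The function $\mathsf P$ is odd about $0$, and $\mathsf P-\frac12\oB\alpha$ is odd about $\cT/2$. These are therefore the regularized primitives at $o$ and $\iota o$, and
\[
\Lambda_p\alpha=\mathsf P(v)+\mathsf P(\cT/2-v)-\frac12\oB\alpha=\int_{v-\cT/2}^v\alpha-\frac12\oB\alpha .
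\]
Put $v'=v-\cT/2$ and $n=\ell-\frac12$ in~\eqref{eq:H}. Since $n^2+n=\ell^2-\frac14$, the result is $Z(\Lambda_p)$ times a constant independent of $\hbar$. Setting $\hbar=0$ determines the constant.
\end{proof}

\section{Recurrence vs non-perturbative wave function}\label{sec:comparison}

The second equality of Theorem~\ref{thm:main} will follow from this factorization.

\begin{proposition}\label{prop:factor}
There is $c(\hbar)\in1+\hbar\C[[\hbar]]$ such that $H(v,v')=c(\hbar)\,\phi(v)\,\phi(-v')$.
\end{proposition}

We first attach a module to each ramification point. We then show that it contains the wave functions of TR, and finally compare $H$ with $\phi$ on the whole curve.

\subsection{The local module}
Fix $a\in\cR$ and a local coordinate $t$ with $x=x(a)+t^2$, so that $\sigma t=-t$. Let
\[
\cK=\C((t))[[\hbar]],\qquad\cE=\C[[t^2,\hbar]],\qquad\chi=t^{-1/2}\exp\Big(\frac1\hbar\int_0^ty\,dx\Big).
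\]
Conjugation by $\chi$ defines the following operators on $\cK$:
\[
\widehat y=\chi^{-1}\hbar\partial_x\,\chi=y+\hbar\Big(\partial_x-\frac1{4t^2}\Big),\qquad
\mathsf E_\lambda=\chi^{-1}e^{\lambda\hbar\partial_x}\chi=e^{\lambda y}+O(\hbar),
\]
and
\begin{equation}\label{eq:L}
\cL=\frac{\widehat y^{\,2}-y^2}\hbar=\frac yt\,\partial_t+\frac12\Big(\frac yt\Big)'+O(\hbar),
\end{equation}
where the prime denotes $\partial_t$. Since $y/t$ is a unit, the leading term of $\cL$ raises the order of any pole by exactly one.

Put $\tilde\phi=(t/(z-z^{-1}))^{1/2}\phi$. The factor in front of $\phi$ is a unit of $\cE$. By Lemma~\ref{lem:poles}, the recurrence holds near $a$, where it reads
\begin{equation}\label{eq:localrec}
\sinh(x-\tfrac\hbar2)\,\mathsf E_1\tilde\phi+\sinh(x+\tfrac\hbar2)\,\mathsf E_{-1}\tilde\phi=Y(a)P\sinh x\;\tilde\phi .
\end{equation}
Define
\begin{equation}
\cM=\cE\tilde\phi+\cE\,\mathsf E_{-1}\tilde\phi\subset\cK,
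\end{equation}
and note that $\phi\in\cM$.

\begin{lemma}\label{lem:module}
There is a $\C((t^2))[[\hbar]]$-linear automorphism $\cD=\mathrm{id}+O(\hbar)$ of $\cK$ such that $\cD\cM=\C[[t,\hbar]]$. The operator $\cL$ preserves $\cM$.
\end{lemma}

\begin{proof}
Modulo $\hbar$, the two generators of $\cM$ are $1$ and $e^{-y}$, up to a common even unit. As $y$ has a simple zero, these reductions form a basis of $\C[[t]]$ over $\C[[t^2]]$. So both the generators and their reductions are bases of $\cK$ over $\C((t^2))[[\hbar]]$. Let $\cD$ send each generator to its reduction.

Since $w(a)\neq\pm1$, the coefficient $\sinh(x-\frac\hbar2)$ in~\eqref{eq:localrec} is a unit of $\cE$. Hence $\mathsf E_1\cM\subset\cM$. Let $f\in\cM$. Because $y(0)=0$, every coefficient of $\cD\mathsf E_\lambda f$, in $t$ and $\hbar$, is a polynomial in $\lambda$. The coefficients of the negative powers of $t$ vanish for $\lambda=0,1,2,\dots$, so they vanish identically. Differentiating at $\lambda=0$ gives $\widehat yf\in\cM$.

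Since $y^2\in\cE$, it follows that $\hbar\cL f\in\cM\cap\hbar\cK$. Applying $\cD$ shows that $\cM\cap\hbar\cK=\hbar\cM$, so $\cL f\in\cM$.
\end{proof}

\begin{remark}\label{rem:D}
In terms of the even and odd parts of $f$, we have $\cD f=\cD(1)f^{\mathrm{even}}+t^{-1}\cD(t)f^{\mathrm{odd}}$. Consider a family of $f$ whose poles have bounded order at each power of $\hbar$. The same then holds for $\cD f$, and each coefficient of $\cD f$ is a fixed finite linear combination of coefficients of $f$. So $\cD$ commutes with differentiation, integration and convergent summation over the parameters of the family.
\end{remark}

\subsection{Wave functions of topological recursion}
A \emph{source} is a finite linear combination $\Gamma$ of integrals over paths in $\Sigma\setminus\cR$ and of evaluations $\ev_p(\alpha)=(\alpha/dx)(p)$ at points $p\notin\cR$. Let $\mathsf I_t=\frac12\int_{-t}^t$, along a short path avoiding $a$. This functional annihilates $B^+$, and on $\sigma$-odd forms without residues it gives the odd primitive. Put
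\begin{equation}
f_\Gamma=\exp\big((\mathsf I_t\otimes\Gamma)B+F(\mathsf I_t+\Gamma)\big)\in\cK .
\end{equation}
At each power of $\hbar$, the order of the pole of $f_\Gamma$ is bounded independently of $\Gamma$.

\begin{lemma}\label{lem:TR}
For every source $\Gamma$ we have $f_\Gamma\in\cM$.
\end{lemma}

\begin{proof}
We derive a linear equation for the whole family $f_\Gamma$ and then compare the orders of the poles on its two sides. Throughout, $F$ stands for $F(\mathsf I_t+\Gamma)$.

\smallskip\noindent\emph{The loop equation.}
Let $\tau$ be the coordinate of a second point near $a$. Let $\delta_\tau$ be the derivative with respect to $\Gamma$ in the direction $\ev_\tau$. Put
\[
\kappa(\tau,t)=(\ev_\tau\otimes\mathsf I_t)B^-,\qquad\gamma(\tau)=(\ev_\tau\otimes\Gamma)B^-,\qquad\mu(\tau)=\frac{B(\tau,-\tau)}{dx(\tau)^2},
\]
and
\begin{equation}\label{eq:WQ}
W=\frac{y(\tau)}\hbar+\gamma(\tau)+\kappa(\tau,t)+\delta_\tau F,\qquad Q=W^2+\delta_\tau^2F-\mu(\tau).
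\end{equation}
Substitute $B=B^++B^-$ in the products in~\eqref{eq:loop}. All other factors are odd in their first argument. So the terms with one factor $B^+$ cancel in pairs, while those with two are holomorphic by~\eqref{eq:Bplus}. Now apply $\mathsf I_t+\Gamma$ to each of $p_1,\dots,p_n$, multiply by $-\hbar^{2g-2+n}/n!$, and sum over $g$ and $n$. The result is that $Q$ is holomorphic at $\tau=0$.

Thus $Q$ is an even function of $\tau$. On a small disk $|\tau|\le\rho$, depending on $\Gamma$, its only poles are at $\tau=\pm t$. With $\xi=x(\tau)-x(t)=\tau^2-t^2$, the constant term of its Laurent series in $\xi$ is therefore
\begin{equation}\label{eq:cauchy}
[\xi^0]Q=\frac1{2\pi\I}\oint_{|\tau|=\rho}Q\,\frac{\tau\,d\tau}{\tau^2-t^2},\qquad 0<|t|<\rho .
\end{equation}

\smallskip\noindent\emph{The differential equation.}
The double pole of $B$ gives
\[
\kappa=\frac t{2\tau\xi}+\frac{\kappa_0(\tau,t)}\tau,\qquad\frac t{2\tau\xi}=\frac1{2\xi}-\frac1{4t^2}+O(\xi),
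\]
where $\kappa_0$ is holomorphic, even in $\tau$ and odd in $t$. So $W=\frac1{2\xi}+j(\tau,t)$, with $j$ regular at $\tau=t$. On the diagonal,
\[
j(t,t)=\frac y\hbar-\frac1{4t^2}+\frac{\kappa_0(t,t)}t+\gamma(t)+\delta_tF=\partial_x\log(\chi g_\Gamma),\qquad g_\Gamma\coloneqq\epsilon f_\Gamma .
\]
Here $\epsilon=\exp\int_0^t2\kappa_0(t,t)\,dt$ is a unit of $\cE$, independent of $\Gamma$. Next,
\[
\partial_{x(t)}j=\frac{B^+(\tau,t)-B(-\tau,t)}{dx(\tau)\,dx(t)}-\frac1{2\xi^2}+\delta_\tau\delta_tF .
\]
By~\eqref{eq:Bplus}, the term with $B^+$ equals $1/(8\sinh^2\frac\xi2)=\frac1{2\xi^2}-\frac1{24}+O(\xi^2)$. So at $\tau=t$ this derivative equals $\delta_t^2F-\mu(t)-\frac1{24}$. Since $[\xi^0]W^2=(j^2+\partial_{x(\tau)}j)|_{\tau=t}$, we obtain
\begin{equation}\label{eq:riccati}
\frac{\partial_x^2(\chi g_\Gamma)}{\chi g_\Gamma}=\big(j^2+\partial_{x(\tau)}j+\partial_{x(t)}j\big)\big|_{\tau=t}=[\xi^0]Q-\frac1{24}.
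\end{equation}

On the other hand, $\delta_\tau\log g_\Gamma=\kappa+\delta_\tau F$ and $\delta_\tau^2\log g_\Gamma=\delta_\tau^2F$. Therefore
\[
Q\,g_\Gamma=\Big[\Big(\frac y\hbar+\gamma\Big)^2-\mu+2\Big(\frac y\hbar+\gamma\Big)\delta_\tau+\delta_\tau^2\Big]g_\Gamma ,
\]
with $y,\gamma,\mu$ evaluated at $\tau$. Insert this into~\eqref{eq:cauchy} and~\eqref{eq:riccati}. The term $y(\tau)^2/\hbar^2$ integrates to $y(t)^2/\hbar^2$. Moving it to the left and multiplying by $\hbar$, we get
\begin{equation}\label{eq:closed}
\cL g_\Gamma=\frac1{2\pi\I}\oint_{|\tau|=\rho}\big(c_0+c_1\delta_\tau+\hbar\delta_\tau^2\big)g_\Gamma\,\frac{\tau\,d\tau}{\tau^2-t^2}.
\end{equation}
The coefficients $c_0=2y\gamma+\hbar(\gamma^2-\mu-\frac1{24})$ and $c_1=2y+2\hbar\gamma$ do not depend on $t$ and contain no negative powers of $\hbar$.

\smallskip\noindent\emph{Elimination of the poles.}
Suppose that $\cD g_\Gamma$ has a pole for some source. Let $k$ be the least power of $\hbar$ at which this happens. Among all sources choose $\Gamma$ for which the order $m\geq1$ of the pole of $[\hbar^k]\cD g_\Gamma$ is largest. This is possible because these orders are bounded.

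Apply $\cD$ to~\eqref{eq:closed} and take the coefficient of $\hbar^k$. On the right, the kernel $1/(\tau^2-t^2)$ is a power series in $t^2$, and every $\Gamma+\lambda\ev_\tau$ is again a source. By Remark~\ref{rem:D}, the right side has a pole of order at most $m$.

The left side is the coefficient of $\hbar^k$ in $(\cD\cL\cD^{-1})\cD g_\Gamma$. By Lemma~\ref{lem:module}, the operator $\cD\cL\cD^{-1}$ preserves $\C[[t,\hbar]]$, so the terms of $\cD g_\Gamma$ of degree less than $k$ contribute no pole. This operator agrees with $\cL$ modulo $\hbar$. By~\eqref{eq:L}, the left side has a pole of order exactly $m+1$, a contradiction. Hence $g_\Gamma\in\cM$, and so $f_\Gamma\in\cM$.
\end{proof}

\subsection{Comparison of the wave functions}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Fix $v'\notin\cR$ and a half-period $a\in\C$. Near $a$, the involution $\sigma$ is $v\mapsto2a-v$. Consider the sources
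\[
\Gamma_n=\frac12\int_{v'}^{2a-v'}+\;n\oB,\qquad n\in\Z+\tfrac12 .
\]
Using primitives that are odd about $a$, we see that $\mathsf I_t+\Gamma_n=\int_{v'}^v+\,n\oB$ on the stable differentials. The formula for $B$ gives
\[
\exp\big((\mathsf I_t\otimes\Gamma_n)B\big)=e^{2\pi\I n(v-a)}\Big(\frac{\theta(2a-v-v')}{\theta(v-v')}\Big)^{1/2}.
\]
Comparing with~\eqref{eq:H}, we find
\[
H(v,v')=\big(\theta(v-v')\,\theta(2a-v-v')\big)^{-1/2}\sum_{n\in\Z+\frac12}e^{\pi\I\cT n^2+2\pi\I n(a-v'+\frac12)}f_{\Gamma_n}.
\]
The factor in front of the sum is a unit of $\cE$. By Lemma~\ref{lem:TR} and Remark~\ref{rem:D}, $H(\cdot,v')$ lies in the module $\cM$ of each point of $\cR$. So does $\phi$.

Suppose that $H(\cdot,v')-e(\hbar)\phi=\hbar^kr+O(\hbar^{k+1})$ for some $e\in\C[\hbar]$. Applying $\cD=\mathrm{id}+O(\hbar)$ at each point of $\cR$ shows that $r$ is regular there. By Lemmas~\ref{lem:poles} and~\ref{lem:H}, $r$ is then an elliptic function with at most one simple pole. So $r$ is constant, and adding $\hbar^kr$ to $e$ improves the approximation by one order. By induction,
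\[
H(v,v')=e(v';\hbar)\,\phi(v),\qquad e(v';\hbar)\in1+\hbar\C[[\hbar]].
\]
The symmetry in~\eqref{eq:Hprops} gives $e(v';\hbar)/\phi(-v')=e(-v;\hbar)/\phi(v)$. Both sides must therefore be independent of $v$ and $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence of the expansion is Proposition~\ref{prop:expansion}, and the first equality is Corollary~\ref{cor:first}. By~\eqref{eq:Hprops}, Proposition~\ref{prop:factor} and the $\iota$-invariance of $\phi$,
\[
Z(\Lambda_p)=\Theta(0)\,c(\hbar)\,\phi(v)\,\phi(\cT/2-v)=\Theta(0)\,c(\hbar)\,\phi(p)^2
\]
on all of $\Sigma$. By~\eqref{eq:Psinp}, the series $\widetilde\Psi^\np$ is $\Psi$ times a series in $\hbar$ that does not depend on $x$. This gives the second equality. In all three logarithmic differentials the positive powers of $\hbar$ sum to $d\log\phi$, so the last statement follows from Lemma~\ref{lem:poles}.
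\end{proof}

\begin{corollary}
The series $\widetilde\Psi^\np$ solves~\eqref{eq:homogeneous}. In particular, $\widehat A\,\widetilde\Psi^\np=0$.
\end{corollary}

\begin{proof}
It differs from $\Psi$ by a factor independent of $x$, and $\Psi$ is a solution.
\end{proof}

\begin{remark}
As a check, Laplace's method and~\eqref{eq:G} give, with all derivatives taken at $u_*$,
\[
\phi_1=\frac{V^{(4)}}{8(V'')^2}-\frac{5(V''')^2}{24(V'')^3}-\frac{V''}{24}
=\frac{z^6+2z^5-z^4+16z^3-z^2+2z+1}{24(z^2-1)^3}.
\]
This is the coefficient $S_2$ computed from TR in the appendix of \cite{HS26}.
\end{remark}

\begin{thebibliography}{ABDKS24}

\bibitem[ABDKS24]{ABDKS-NP} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{KP integrability of non-perturbative differentials}, arXiv:2412.18592.

\bibitem[AH06]{AH06} J.~E.~Andersen, S.~K.~Hansen, \emph{Asymptotics of the quantum invariants for surgeries on the figure 8 knot}, J. Knot Theory Ramifications 15 (2006), 479--548.

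\bibitem[BE15]{BE15} G.~Borot, B.~Eynard, \emph{All order asymptotics of hyperbolic knot invariants from non-perturbative topological recursion of A-polynomials}, Quantum Topol. 6 (2015), 39--138.

\bibitem[BEO15]{BEO15} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. 9 (2015), 51--187.

\bibitem[BoE17]{BoE17} V.~Bouchard, B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. 4 (2017), 845--908.

\bibitem[DFM11]{DFM11} R.~Dijkgraaf, H.~Fuji, M.~Manabe, \emph{The volume conjecture, perturbative knot invariants, and recursion relations for topological strings}, Nuclear Phys. B 849 (2011), 166--211.

\bibitem[EGF19]{EGF19} B.~Eynard, E.~Garcia-Failde, \emph{From topological recursion to wave functions and PDEs quantizing hyperelliptic curves}, arXiv:1911.07795.

\bibitem[EO07]{EO07} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

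\bibitem[Fad95]{Fad95} L.~D.~Faddeev, \emph{Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. 34 (1995), 249--254.

\bibitem[Fay73]{Fay73} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Gar04]{Gar04} S.~Garoufalidis, \emph{On the characteristic and deformation varieties of a knot}, Geom. Topol. Monogr. 7 (2004), 291--309.

\bibitem[GL05]{GL05} S.~Garoufalidis, T.~T.~Q.~L\^e, \emph{The colored Jones function is $q$-holonomic}, Geom. Topol. 9 (2005), 1253--1293.

\bibitem[Guk05]{Guk05} S.~Gukov, \emph{Three-dimensional quantum gravity, Chern--Simons theory, and the A-polynomial}, Comm. Math. Phys. 255 (2005), 577--627.

\bibitem[Hab00]{Hab00} K.~Habiro, \emph{On the colored Jones polynomials of some simple links}, S\=urikaisekikenky\=usho K\=oky\=uroku 1172 (2000), 34--43.

\bibitem[HS26]{HS26} A.~Hock, S.~Shadrin, \emph{Colored Jones polynomial of figure eight knot and non-perturbative topological recursion}, arXiv:2611.34110.

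\bibitem[Iwa20]{Iwa20} K.~Iwaki, \emph{2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis}, Comm. Math. Phys. 377 (2020), 1047--1098.

\bibitem[KS91]{KS91} V.~Kac, A.~Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991), 329--334.

\bibitem[Kas97]{Kas97} R.~M.~Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.

\bibitem[Kri77]{Kri77} I.~M.~Krichever, \emph{Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32 (1977), no.~6, 185--213.

\bibitem[L\^e03]{Le03} T.~T.~Q.~L\^e, \emph{Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion}, Topology Appl. 127 (2003), 125--152.

\bibitem[MO22]{MO22} O.~Marchal, N.~Orantin, \emph{Quantization of hyper-elliptic curves from isomonodromic systems and topological recursion}, J. Geom. Phys. 171 (2022), 104407.

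\bibitem[Mur13]{Mur13} H.~Murakami, \emph{The coloured Jones polynomial, the Chern--Simons invariant, and the Reidemeister torsion of the figure-eight knot}, J. Topol. 6 (2013), 193--216.

\bibitem[Mur24]{Mur24} H.~Murakami, \emph{The colored Jones polynomial of the figure-eight knot and a quantum modularity}, Canad. J. Math. 76 (2024); arXiv:2209.07751.

\bibitem[MM01]{MM01} H.~Murakami, J.~Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001), 85--104.

\bibitem[Oht16]{Oht16} T.~Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. 7 (2016), 669--735.

\bibitem[Pot23]{Pot23} Potter, \emph{Topological recursion, quantum Airy structures, and the generalized volume conjecture}, thesis, Boston University, 2023.

\end{thebibliography}

\end{document}
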